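# Proof of the heating exponents in an integrable time-periodic spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the XX chain driven periodically by a random Gaussian field. Ishii, Kuwahara, Mori and Hatano found numerically that its steady state approaches infinite temperature as $L^{-1}$ and $T^{-2}$, where $L$ is the length and $T$ the period. They left the derivation of these exponents open. We prove that the mean variance of the conserved occupation numbers and the mean entropy deficit of the generalized Gibbs ensemble are of order $L^{-1}+T^{-2}$, up to powers of $\log T$. The upper and lower bounds are uniform in $L\ge T$, so they cover both the crossover $L\sim T^2$ and the thermodynamic limit. The energy deficit obeys the same upper bound.

*Introduction.—* A driven non-integrable system is expected to absorb energy until it reaches infinite temperature [1]. Driven free fermions instead conserve the occupation of every Floquet mode, and are described at late times by a generalized Gibbs ensemble (GGE) [2]. Ishii *et al.* [3] observed that this ensemble can nevertheless tend to the infinite-temperature state under slow driving. From a collapse of numerical data they inferred the rates $L^{-1}$ and $T^{-2}$.

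To our knowledge, neither the limit nor the rates have been proved. Similar scaling has since been seen numerically for participation ratios in a driven quasi-periodic chain [4], and a length of order $T^2$ is familiar from the kicked rotor [5]. The analogous length is understood rigorously for random band matrices [6], where every entry in the band is random. Purely diagonal disorder has recently been treated for the Anderson model in dimensions $d\ge3$ [7,8].

The heating problem needs more than a localization length. One must estimate expectation values of off-diagonal observables at their true size, in both the extended and the localized regime. Moreover, the initial state depends on the same random fields as the Floquet modes. In this letter we solve these two problems and obtain both exponents for the random-field model of Ref. [3].

*Model and setup.—* On an open chain, let $U_{\rm F}=e^{-iH_2T/2}e^{-iH_1T/2}$ with
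$$H_1=\sum_{j=1}^{L-1}(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}),\qquad H_2=\sum_{j=1}^Lh_j\sigma^z_j .$$
The $h_j$ are independent standard Gaussians. The initial state is the ground state of $H_{\rm ave}=(H_1+H_2)/2$.

Let $A$ be the adjacency matrix of the chain and $h={\rm diag}(h_j)$. After the Jordan–Wigner transformation, the one-particle Floquet operator is $DV$, where
$$D=e^{-iTh},\qquad V=e^{-iTA}.$$
Up to a constant, $H_{\rm ave}$ becomes $H=A+h$. The initial one-body density matrix is the projector $P=\mathbf 1(H<0)$.

The spectrum of $DV$ is almost surely simple (Supplementary I). For its normalized eigenvectors $\phi_p$, put
$$n_p=\langle\phi_p,P\phi_p\rangle=\frac1{e^{\Lambda_p}+1},\qquad e_p=\langle\phi_p,H\phi_p\rangle,\qquad \Pi_p=\sum_x|\phi_p(x)|^4 .$$
The $\Lambda_p$ are the effective temperatures of Ref. [3]. Write $\bar n$ and ${\rm Var}(\{n_p\})$ for the mean and variance over $p$. The time-averaged energy density, minus its infinite-temperature value at the same particle number, is
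$$\Delta u=\frac1L\sum_p(n_p-\bar n)e_p. \tag{1}$$

Throughout, $L\ge T\ge T_0$ with $T_0$ a large constant. We denote the disorder average by $\mathbb E$, write $\langle\!\langle F_p\rangle\!\rangle=\mathbb E\,L^{-1}\sum_pF_p$, and set
$$\varepsilon_-=\frac1L+\frac1{(T\log T)^2},\qquad \varepsilon_+=(\log T)^{46}\Big(\frac1L+\frac1{T^2}\Big).$$
The constants $c,C>0$ do not depend on $L$ or $T$. A quantity is *negligible* if it is at most $e^{-c\log^2T}$. In statements that assume $L\le T^k$, the constants and $T_0$ may depend on $k$.

*Analysis of the Floquet modes and the initial state.—* We need two inputs, both proved in the Supplementary Material. Put $\ell=\min(L,T^2)$, $\rho=(\log T)^{38}/\ell$ and $r=\lceil\log^2T\rceil$.

**Proposition A.**

(a) $\langle\!\langle\Pi_p\rangle\!\rangle\le C\rho$. If $L\le T^k$, then $\max_p\Pi_p\le16\rho$ except with negligible probability.

(b) Let $B$ be a deterministic Hermitian matrix with zero diagonal, $\|B\|\le1$, and $B_{xy}=0$ for $|x-y|>T$. Then $\langle\!\langle\,\langle\phi_p,B\phi_p\rangle^2\rangle\!\rangle\le C\rho\log^2T$.

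(c) $\langle\!\langle\Pi_p\rangle\!\rangle\ge c\varepsilon_-$ and $\langle\!\langle\Pi_p\rangle\!\rangle-1/L\ge c\langle\!\langle\Pi_p\rangle\!\rangle$.

The modes depend on the fields only through $D$. Given $D$, the $h_x$ remain independent, and each has Gaussian weights on a lattice of spacing $2\pi/T$. Their conditional means are $O(1/T)$ and their conditional variances are $1+O(1/T)$.

**Proposition B.** There is a real symmetric random matrix $\tilde P$ with the following properties.

(a) $|\tilde P_{xy}|\le1$, and $\tilde P_{xy}=0$ for $|x-y|>r$. The entry $\tilde P_{xy}$ depends only on fields within distance $2r$ of both $x$ and $y$. The quantity $\max_x\mathbb E\sum_y|P_{xy}-\tilde P_{xy}|$ is negligible.

(b) $\mathbb E\tilde P_{xx}=1/2$, $\ c\le\mathbb E\tilde P\le1-c$, and $\|\mathbb E[\tilde P|D]-\mathbb E\tilde P\|\le Cr^3/T$.

(c) For every $\epsilon>0$ there is a bounded function $F$, independent of $L$ and $T$, such that
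$$\big|{\rm Cov}(\tilde P_{xy},F(h_z)\,|\,D)-\delta_{xz}\delta_{yz}\big|\le\epsilon\, e^{-c(|x-z|+|y-z|)}+C_\epsilon r^2/T .$$

*Energy deficit of the steady state.—* Let $\Delta u_\beta$ denote (1) when the initial state is the Gibbs state of $H_{\rm ave}$ at inverse temperature $\beta$.

**Theorem 1.** We have $\mathbb E|\Delta u|\le C\varepsilon_+$. In linear response the bound is two-sided:
$$c\,\varepsilon_-\le-\mathbb E\,\partial_\beta\Delta u_\beta|_{\beta=0}\le C\varepsilon_+ .$$

*Proof.* We first show that
$$\langle\!\langle(n_p-\tfrac12)^2\rangle\!\rangle+\langle\!\langle e_p^2\rangle\!\rangle\le C\varepsilon_+ .\tag{2}$$
Let $\tilde n_p=\langle\phi_p,\tilde P\phi_p\rangle$. Then $\langle\!\langle(n_p-\tilde n_p)^2\rangle\!\rangle\le L^{-1}\mathbb E\|P-\tilde P\|_{\rm HS}^2$ is negligible. At fixed $D$, changing $h_z$ changes $\tilde n_p$ by at most
$$c_z=2\Big(\sum_{|x-z|\le2r}|\phi_p(x)|\Big)^2,\qquad\text{where}\quad\sum_zc_z^2\le Cr^4\Pi_p. \tag{3}$$
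The Efron–Stein inequality and Proposition B(b) give
$$\mathbb E[(\tilde n_p-\tfrac12)^2|D]\le Cr^4\Pi_p+2\langle\phi_p,(\mathbb E\tilde P-\tfrac12)\phi_p\rangle^2+Cr^6/T^2 .$$
Likewise, $\mathbb E[e_p^2|D]\le C\Pi_p+2\langle\phi_p,A\phi_p\rangle^2+C/T^2$. Proposition A(a,b) now yields (2). The Cauchy–Schwarz inequality in (1) then bounds $\mathbb E|\Delta u|$.

For the Gibbs state, $P$ is replaced by $(1+e^{\beta H})^{-1}$, so $-\partial_\beta\Delta u_\beta|_{\beta=0}=\frac14{\rm Var}(\{e_p\})$. The upper bound follows from (2). Given $D$, the variable
$$e_p-\bar e=\langle\phi_p,A\phi_p\rangle+\sum_zh_z(|\phi_p(z)|^2-1/L)$$
has variance at least $\frac12(\Pi_p-1/L)$. Proposition A(c) gives the lower bound. ∎

*Occupations and effective temperatures in the GGE.—* Let $s$ be the binary entropy function. The entropy deficit per site of the GGE is $\Delta s=s(\bar n)-L^{-1}\sum_ps(n_p)$.

**Theorem 2.** For all $L\ge T\ge T_0$,
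$$c\,\varepsilon_-\le\mathbb E\,{\rm Var}(\{n_p\})\le C\varepsilon_+,\qquad c\,\varepsilon_-\le\mathbb E\,\Delta s\le C\varepsilon_+,$$
and $\mathbb E\,{\rm Var}(\{\Lambda_p\})\ge c\,\varepsilon_-$. If $L\le T^k$, there is an event $\Omega$, whose complement has negligible probability, such that
$$c\,\varepsilon_-\le\mathbb E[{\rm Var}(\{\Lambda_p\})\mathbf 1_\Omega]\le C\varepsilon_+ .$$

*Proof.* We use the elementary inequalities
$$2{\rm Var}(\{n_p\})\le\Delta s\le\frac4L\sum_p(n_p-\tfrac12)^2,\qquad {\rm Var}(\{\Lambda_p\})\ge16{\rm Var}(\{n_p\}).$$
In view of (2), it remains to bound ${\rm Var}(\{n_p\})$ from below and to construct $\Omega$.

Put $Y_p=\tilde n_p-L^{-1}{\rm Tr}\tilde P=\sum_{x,y}\tilde P_{xy}\varrho_{xy}$, where $\varrho_{xy}=\overline{\phi_p(x)}\phi_p(y)-\delta_{xy}/L$. We have $|\varrho_{xy}|\le w_x+w_y$ with $w=|\phi_p|^2+1/L$ and $\|w\|_2\le2\Pi_p^{1/2}$.

By Proposition B(a,c) and Young's inequality, the vector $({\rm Cov}(Y_p,F(h_z)|D))_z$ lies within $\ell^2$-distance $C\epsilon\Pi_p^{1/2}$ of $(\varrho_{zz})_z$ for large $T$. The latter vector has squared norm $\Pi_p-1/L$. The $F(h_z)$ are conditionally independent, so Bessel's inequality gives
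$$\|F\|_\infty^2\,\mathbb E[Y_p^2|D]\ge\tfrac12(\Pi_p-1/L)-C\epsilon^2\Pi_p. \tag{4}$$
Fix a small $\epsilon$ and apply Proposition A(c). Since replacing $\tilde P$ by $P$ has a negligible effect, $\mathbb E\,{\rm Var}(\{n_p\})\ge c\varepsilon_-$.

Now let $L\le T^k$. When $\max_p\Pi_p\le16\rho$, McDiarmid's inequality and (3) show that all $\tilde n_p$ are within $o(1)$ of their conditional means, except with negligible probability. Proposition B(a) and Markov's inequality give $\|P-\tilde P\|=o(1)$ in the same sense. By Proposition B(b), all $n_p$ then lie in $[c/2,1-c/2]$. Call this event $\Omega$. On it $|\Lambda_p|\le C|n_p-\frac12|$, and (2) applies. ∎

*Discussion.—* Theorem 2 says that the deviation from infinite temperature is $L^{-1+o(1)}$ for $T\le L\le T^2$ and $T^{-2+o(1)}$ for every $L\ge T^2$. In particular, at each fixed large period the infinite chain stays a positive distance from infinite temperature.

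Equation (4) explains this. The drive sees each field only modulo $2\pi/T$, while the initial state responds to its full value. A mode spread over about $\ell$ sites therefore receives an occupation with fluctuations of order $\ell^{-1/2}$.

Some upper limit on $T$ is necessary. For fixed $L\ge2$, simultaneous Diophantine approximation gives periods $T_j\to\infty$ with $e^{-iT_jA}\to1$. Along them the phases in $D$ become uniform and the modes concentrate on single sites, so $\langle\!\langle\Pi_p\rangle\!\rangle\to1$. Proposition B and (4) do not use $L\ge T$. Hence $\liminf_j\mathbb E\,{\rm Var}(\{n_p\})\ge c$, with $c$ independent of $L$. The $L^{-1}$ plateau seen in Ref. [3] thus cannot persist for all large periods.

*Future perspective.—* The power of the logarithm and the threshold $T_0$ have not been optimized. For the ground state we have bounded $|\Delta u|$ only from above, because (1) is a covariance with no evident sign. The upper bound on ${\rm Var}(\{\Lambda_p\})$ requires $L$ to be polynomial in $T$. Finally, the proof uses independence of the fields and does not cover the quasi-periodic field of Ref. [3].

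---

# Supplementary Material

The phase $d_x=e^{-iTh_x}$ has a density within $3e^{-T^2/2}$ of 1 relative to the uniform law, and so does any fixed rotation of it. We may therefore replace polynomially many (in $T$) phases by uniform ones. This changes the expectation of a nonnegative quantity by a factor $1+o(1)$, and we do so without further comment. The Taylor series of $V=e^{-iTA}$ gives $|V_{xy}|\le e^{-|x-y|}$ for $|x-y|\ge20T$.

## I. Scattering matrices with open and closed sites

We use the scattering description of quantum graphs and the associated Markov chain [9]. Let $V$ be any symmetric unitary matrix. Divide the sites into a *closed* set $Z$ and an *open* set $O$, and put $D_Z={\rm diag}(d_a\mathbf 1_{a\in Z})$. Define
$$W^Z=(V^{-1}-D_Z)^{-1},\qquad \Psi=(1-D_ZV)^{-1}\big|_{\mathbb C^O},\qquad S=(W^Z)_{OO}.$$
The inverses exist almost surely. The vector $\psi=\Psi\chi$ solves $\psi_O=\chi$ and $\psi_a=d_a(V\psi)_a$ for $a\in Z$, and $S\chi=(V\psi)_O$. Hence $S$ is symmetric and unitary. The matrix $K_{xy}=|S_{xy}|^2$ is symmetric and stochastic. For real $f$, its Dirichlet form is
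$$\mathcal E(f)=\langle f,(1-K)f\rangle=\tfrac12\sum_{x,y}K_{xy}(f_x-f_y)^2.$$

For any unitary $V$, the spectrum of $DV$ is simple for almost every $D$. Indeed, a multiple eigenvalue splits when we rotate the phase at a site where its eigenspace does not vanish. So the discriminant is a nonzero polynomial in the phases.

The next lemma is a form of spectral averaging.

**Lemma 1.** Fix generic phases $d_Z$, and let those on $O\neq\emptyset$ be independent and uniform. Write $DV\phi_p=z_p\phi_p$. If $F\ge0$ is invariant under rescaling of its first argument, then
$$\mathbb E\sum_p\|\phi_{p,O}\|^2F(\phi_p,\bar z_pd_Z)=\int_0^{2\pi}\frac{d\omega}{2\pi}\,\mathbb E\sum_{j=1}^{|O|}F(\Psi\chi_j,e^{i\omega}d_Z).$$
Here $\Psi$ and $S$ are built from $e^{i\omega}d_Z$, and the $\chi_j$ are orthonormal eigenvectors of $D_OS$.

*Proof.* Replace $d_O$ by $e^{i\alpha}d_O$ and average over $\alpha$. Consider the curve of pairs $(\alpha,\omega)$ for which $e^{-i\omega}$ is an eigenvalue. Along it, first-order perturbation theory gives $|d\omega|=\|\phi_O\|^2|d\alpha|$. The left side is thus the expected integral of $F|d\omega|/2\pi$ over the curve. For almost every $\omega$, the points of the curve correspond to the solutions of $e^{i(\alpha+\omega)}D_OS\chi=\chi$, with eigenvector $\Psi\chi$. ∎

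**Fractional moments.** For $0<s<1$,
$$\mathbb E\big[|W^Z_{xy}|^s\,\big|\,d_a,\ a\ne x,y\big]\le C_s. \tag{S1}$$
To see this, let $\sigma$ and $D'$ be the $\{x,y\}$ blocks of $W^{Z\setminus\{x,y\}}$ and $D_Z$. Then $\|\sigma\|\le1$, and the corresponding block of $W^Z$ is $\sigma(1-D'\sigma)^{-1}$. The function $(1-zD'\sigma)^{-1}$ has positive real part in the unit disc and equals 1 at $z=0$. Kolmogorov's theorem bounds the $L^s$ means of its quadratic forms on the circle, and polarization gives (S1).

For $x\neq y$, the same formula reads $W^Z_{xy}=\sigma_{xy}/\det(1-D'\sigma)$. Since $\det(1-zD'\sigma)$ is a product of two factors $1-z\mu_i$ with $|\mu_i|\le1$,
$$\mathbb E|W^Z_{xy}|^{1/4}\le C\,\mathbb E|\sigma_{xy}|^{1/4}. \tag{S2}$$
For $V=e^{-iTA}$, the identity $W^Z=V+VD_ZW^Z$ and (S1) give
$$\mathbb E|W^Z_{xy}-V_{xy}|^s\le C_se^{-sR}\qquad\text{if }{\rm dist}(x,Z)\ge R\ge20T. \tag{S3}$$

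**Closing one site.** Close $a\in O$ with a uniform phase $d$, and mark the new objects by primes. If $|S_{aa}|=1$, the site is decoupled and the other entries do not change. Otherwise put $\zeta=d/(1-dS_{aa})$ and $\mu=(1-K_{aa})^{-1}$. Solving for the amplitude at $a$ gives
$$S'_{xy}=S_{xy}+\zeta S_{xa}S_{ay},\qquad\Psi'_x=\Psi_x+\zeta S_{ax}\Psi_a, \tag{S4}$$
where $\Psi_x$ denotes a column. We have $\mathbb E\zeta=\mathbb E\zeta^2=0$. The identity $|\zeta|=|1+S_{aa}\zeta|$ gives
$$|\zeta|^2=\mu(1+2{\rm Re}\,S_{aa}\zeta). \tag{S5}$$
Therefore $K'=\hat K+N$, where
$$\hat K_{xy}=K_{xy}+\mu K_{xa}K_{ay},\qquad N_{xy}=2{\rm Re}\big[\zeta S_{xa}\big(\bar S_{xy}+\mu S_{aa}\bar S_{xa}\bar S_{ay}\big)S_{ay}\big].$$
Here $\mathbb EN=0$, and $1-\hat K$ is the Schur complement of $1-K$. A Schur complement minimizes the quadratic form over $f_a$, so
$$\mathbb E\,\mathcal E'(f)\le\mathcal E(f). \tag{S6}$$

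Both $K'$ and $\hat K$ are stochastic, so $N$ annihilates constants. The matrix in parentheses in the formula for $N$ has norm at most 2. With $\Gamma_a(f)=\min_t\sum_{x\ne a}K_{ax}(f_x-t)^2$, we obtain
$$|\langle f,Ng\rangle|\le4|\zeta|\sqrt{\Gamma_a(f)\Gamma_a(g)},\qquad\sum_a\Gamma_a(f)\le2\mathcal E(f). \tag{S7}$$

## II. Closing the sites in random order

Let $V$ be symmetric and unitary on $n$ sites, and let $X$ be a set of sites that stays open. Close the other sites in uniformly random order, with independent uniform phases. At each stage put $M=1-K+\mathbf 1_X$ and $G=M^{-1}$. The subscript 0 marks the initial stage, at which $S=V$. Set
$$\lambda=\log n,\qquad\delta=\lambda^{-18},\qquad\kappa=\lambda^{-13}.$$

**Lemma 2.** Suppose that $n$ is large, $M_0$ is invertible, and
$$|V_{xy}|^2\le\delta\ \ \text{for }x\notin X,\qquad\langle v,G_0v\rangle\le\|v\|_2^2+\delta\|v\|_1^2\ \ \text{for }v|_X=0. \tag{S8}$$
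Then there is an event $\mathcal A$ of probability at least $1-e^{-c\lambda^2}$ on which $K_{xy}\le\kappa$ at every stage, for all open $x,y$ with $x\notin X$. Moreover, for every Hermitian $B$ with zero diagonal, the final $\Psi$ satisfies
$$\mathbb E\big[\|\Psi^*B\Psi\|_{\rm HS}^2\mathbf 1_{\mathcal A}\big]\le2\|B\|_{\rm HS}^2. \tag{S9}$$

The idea of controlling the entries, the fourth moments of the rows and the inverse Laplacian together, including inequality (S12) below, is due to Ref. [7]; see also Sec. 1.2.2 of Ref. [8]. There it is used for a Brownian flow of the Anderson resolvent. We use it for the exact steps (S4) and add a Lyapunov function for observables.

*Proof.* Stop the process when one of the following conditions first fails:

1. $G\le(1+\lambda^{-5})(G_0)_{OO}$.
2. $I_x:=\sum_{y\in O\setminus X}K_{xy}^2\le\lambda^{-16}$ for all $x\in O$.
3. $K_{xy}\le\kappa$ for all $x\in O\setminus X$ and $y\in O$.

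Let $\mathcal A$ be the event that none of them ever fails. The estimates below concern a step taken before stopping, so $|\zeta|,\mu\le2$.

*One-step bounds.* Since $M_0\ge\mathbf 1_X$, we have $\langle v,G_0v\rangle\le\|v\|_2^2$ for $v$ supported on $X$. With (S8) and condition 1, this gives $\langle v,Gv\rangle\le4(\|v\|_2^2+\delta\|v\|_1^2)$ for all $v$. Hence, for $a\notin X$,
$$\langle v,Gv\rangle\le8\kappa\|w\|_2^2\qquad\text{if }v_x=K_{ax}^{1/2}w_x. \tag{S10}$$
Let $\hat M=1-\hat K+\mathbf 1_X$, so that $\hat M^{-1}=G_{O'O'}$ and $M'=\hat M-N$. By duality, (S10) gives $\Gamma_a(f)\le8\kappa\langle f,\hat Mf\rangle$. Put $\hat N=\hat M^{-1/2}N\hat M^{-1/2}$. Then (S7) yields
$$\|\hat N\|\le C\kappa,\qquad\|\hat M^{-1/2}Nf\|^2\le C\kappa\Gamma_a(f),\qquad G'\le2\hat M^{-1}. \tag{S11}$$

*Concentration.* Suppose that closing $a$ adds $\Delta_a$ to a Hermitian matrix of size at most $n$, and that
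$$\|\Delta_a\|\le b,\qquad\sum_a\mathbb E_d\Delta_a\le m,\qquad\sum_a\mathbb E_d\Delta_a^2\le v,$$
with deterministic $b,m,v\ge0$. The sums run over the candidates for the next site. That site is uniform among them, and their number drops by one at each step. The total drift is thus at most $2\lambda m$ and the total conditional variance at most $2\lambda v$. By the matrix Freedman inequality [11], the top eigenvalue of the accumulated increment ever exceeds $2\lambda m+t$ with probability at most
$$n\exp[-ct^2/(\lambda v+bt)].$$
In each of the following three applications, this is at most $e^{-c\lambda^2}$.

*Condition 1.* Fix a stage and condition on its open set $Y$. Before that stage, the next site is uniform in $O\setminus Y$. Put $\Sigma=((G_0)_{YY})^{-1/2}$. The matrix $\Sigma G_{YY}\Sigma$ starts at 1 and has increments
$$\Delta_a=\Phi^{\sf T}[(1-\hat N)^{-1}-1]\Phi,\qquad\Phi=\hat M^{-1/2}\mathbf 1_Y\Sigma,\qquad\|\Phi\|^2\le2.$$
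For a unit vector $w$, let $f=G\mathbf 1_Y\Sigma w$. This vector does not depend on $a$, and $\hat N\Phi w=\hat M^{-1/2}Nf$.

By (S11) and $\mathbb E_d\hat N=0$, both $\|\Delta_aw\|^2$ and $\langle w,\mathbb E_d\Delta_aw\rangle$ are at most $C\kappa\Gamma_a(f)$. Also $\sum_a\Gamma_a(f)\le2\langle f,Mf\rangle\le4$. We may take $b=m=v=C\kappa$ and $t=\lambda^{-5}/2$.

*Condition 2.* Initially $I_x\le\delta$. Follow $I_x$ until $x$ is closed. Put $k_y=K_{xy}\mathbf 1_{y\notin X}$ and $\xi_a=\sum_{y\ne a}k_y\bar S_{xy}S_{ay}$. Expanding the fourth power of (S4) gives
$$I_x'-I_x\le\Delta_a:=4{\rm Re}(\zeta S_{xa}\xi_a)+Ck_a(Kk)_a+C\kappa k_a^2 .$$
Unitarity gives $\sum_a|\xi_a|^2\le4\sum_yk_y^3\le4\kappa^2$. Next, $1-M\le G-1$ for any positive matrix $M$, so
$$\langle k,Kk\rangle\le\langle k,Gk\rangle-\|k\|_2^2\le\lambda^{-5}I_x+2\delta\le3\delta. \tag{S12}$$
We may take $b=C\kappa^{3/2}$, $m=C\delta$, $v=C\kappa^3$ and $t=\lambda^{-16}/2$.

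*Condition 3.* Initially $|S_{xy}|\le\sqrt\delta$. Apply the concentration bound to both signs of the real and imaginary parts of $S_{xy}$, until $x$ or $y$ is closed. By (S4) and condition 2, we may take $b=2\kappa$, $m=0$, $v=2\lambda^{-16}$ and $t=\sqrt\kappa/4$.

A union bound now gives the stated probability of $\mathcal A$.

*Observables.* Let $Q=\Psi^*B\Psi$ and $q_x=Q_{xx}$. On $O'$ define $u_x=\bar S_{ax}$ and $w_x=Q_{xa}+\mu S_{aa}q_au_x$. Equations (S4) and (S5) give
$$Q'=Q_{O'O'}+\mu q_auu^*+\zeta wu^*+\bar\zeta uw^* .$$
Since $\mathbb E\zeta=\mathbb E\zeta^2=0$ and $\mathbb E|\zeta|^2=\mu=\|u\|^{-2}$,
$$\mathbb E_d\|Q'\|_{\rm HS}^2=\|Q_{O'O'}+\mu q_auu^*\|_{\rm HS}^2+2\|w\|^2=\|Q\|_{\rm HS}^2+2\mu q_a(SQS^*)_{aa}. \tag{S13}$$

To absorb the last term, consider $\mathcal H=\langle q,Gq\rangle$ and $f=Gq$. The new diagonal is $q'=\hat q+\nu$, where
$$\hat q_x=q_x+\mu K_{xa}q_a,\qquad\nu_x=2{\rm Re}(\zeta w_x\bar u_x).$$
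Eliminating $f_a$ from $Mf=q$ gives $\hat Mf=\hat q$ and $\langle f,\hat Mf\rangle=\mathcal H-\mu q_a^2$. Hence $q'=M'f+\eta$ with $\eta=Nf+\nu$, and
$$\mathcal H'=\langle f,M'f\rangle+2\langle f,\eta\rangle+\langle\eta,G'\eta\rangle .$$
Both $N$ and $\eta$ have mean zero. By (S10) and (S11),
$$\mathbb E_d\mathcal H'\le\mathcal H-\mu q_a^2+C\kappa\Gamma_a(f)+C\kappa\sum_{x\in O}|Q_{xa}|^2. \tag{S14}$$

Set $\Theta=\|Q\|_{\rm HS}^2+\kappa^{-1/2}\mathcal H$. We combine (S13) and (S14), using
$$2q_a(SQS^*)_{aa}\le\kappa^{-1/2}q_a^2+\kappa^{1/2}(SQS^*)_{aa}^2,\qquad\sum_a\Gamma_a(f)\le2\mathcal H.$$
The result is $\sum_a(\mathbb E_d\Theta'-\Theta)\le C\sqrt\kappa\,\Theta$. The expectation of the stopped $\Theta$ therefore grows in total by at most a factor $e^{C\lambda\sqrt\kappa}\le2$. Initially $q=0$ and $\Theta=\|B\|_{\rm HS}^2$. This proves (S9). ∎

## III. Classical diffusion generated by one period

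We verify (S8) for $V=e^{-iTA}$ on an open chain of $n$ sites, where $\ell\le n\le2T^k$. Divide the chain into blocks of lengths between $1/\rho$ and $2/\rho$, and assume that $X$ meets every block. Put $n'=n+1$.

The Bessel bounds $|J_j(t)|\le t^{-1/3}$ [12] and $|J_j(t)|\le(t/2)^{|j|}/|j|!$ imply
$$\sum_{j\in\mathbb Z}|J_{m+2jn'}(t)|\le Ct^{-1/3}\qquad(m\in\mathbb Z,\ 1\le t\le8n'). \tag{S15}$$
The method of images then gives $|V_{xy}|^2\le CT^{-2/3}$.

**Lemma 3.** Every real $f$ can be written as $f_1+f_2$ with $\|f_1\|_2^2+T^2\|\nabla f_2\|_2^2\le C\mathcal E_0(f)$, where $\nabla$ is the nearest-neighbor difference.

*Proof.* For $q\in\mathbb Z_{2n'}$, put
$$\hat f(q)=\frac1{n'}\sum_xf_x\cos\frac{\pi qx}{n'},\qquad s_q=\Big|\sin\frac{\pi q}{2n'}\Big|,\qquad\gamma_q=\min(1,T^2s_q^2).$$
In the sine basis, $V$ is diagonal and multiplication by $f$ has entries $\hat f(j-j')-\hat f(j+j')$. Hence
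$$\mathcal E_0(f)=\tfrac12\|[f,V]\|_{\rm HS}^2=\sum_{q\equiv q'\ ({\rm mod}\ 2)}|\hat f(q)-\hat f(q')|^2\sin^2(2Ts_qs_{q'}). \tag{S16}$$

We claim that, for each $q$, the last factor is at least $c\gamma_q$ for at least $3/5$ of the $q'$ in its parity class. Let $t=2Ts_q$ and $\vartheta=ts_{q'}$. By the Jacobi–Anger expansion and (S15), the class average of
$$(3-4\sin^2\vartheta)^2=3+4\cos2\vartheta+2\cos4\vartheta$$
is at most $3.2$ once $t$ exceeds a constant $t_0$. This function exceeds 8 when $\sin^2\vartheta\le1/25$, so Markov's inequality proves the claim for $t\ge t_0$. For $t<t_0$, the excluded angles $\pi q'/2n'$ lie in boundedly many intervals of total length $O(c^{1/4})$. These angles are equally spaced, so the claim holds for small $c$.

Let $E_q$ be the sum over $q'$ in (S16). In each class choose $q_*$ with $\gamma_{q_*}=1$ and $E_{q_*}\le C\mathcal E_0(f)/n$. At least $1/5$ of the $q'$ satisfy the claimed bound for both $q$ and $q_*$. Averaging the triangle inequality over these $q'$ gives
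$$\gamma_q|\hat f(q)-\hat f(q_*)|^2\le C(E_q+E_{q_*})/n.$$
Thus $n\sum_q\gamma_q|\hat f(q)-\hat f(q_*)|^2\le C\mathcal E_0(f)$.

Finally, $f_x=\sum_q(\hat f(q)-\hat f(q_*))e^{i\pi qx/n'}$ for $1\le x\le n$, because constants on parity classes contribute only at multiples of $n'$. Let $f_1$ collect the terms with $Ts_q\ge1$ and $f_2$ the others. Parseval's identity completes the proof. ∎

Put $\delta_1=(\log T)^{-19}$. Every site $x$ lies in an interval of about $\delta_1\ell$ sites, and this interval contains at least $c/\delta_1$ points $y\in X$. Average the inequality $f_2(x)^2\le2f_2(y)^2+C\delta_1\ell\|\nabla f_2\|_2^2$ over these points. Since $\ell\le T^2$ and $f_2=f-f_1$, we get
$$\|f_1\|_2^2+\delta_1^{-1}\|f_2\|_\infty^2\le C\langle f,M_0f\rangle. \tag{S17}$$
So $M_0$ is invertible, and by duality $\langle v,G_0v\rangle\le C(\|v\|_2^2+\delta_1\|v\|_1^2)$.

If $v|_X=0$, then $(1-M_0)v=K_0v$, and therefore
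$$\langle v,G_0v\rangle=\|v\|_2^2+\langle v,K_0v\rangle+\langle K_0v,G_0K_0v\rangle\le\|v\|_2^2+C\delta_1\|v\|_1^2 .$$
Here we used $\|K_0v\|_\infty\le CT^{-2/3}\|v\|_1$ and $\|K_0v\|_1\le\|v\|_1$. Since $C\delta_1\le\delta$, this proves (S8).

We also need stability under changes near the ends. Given $\partial\subset X$, call a symmetric unitary $\tilde V$ *regular* if $|\tilde V_{xy}-V_{xy}|\le e^{-T}$ whenever $x\notin\partial$. The pairs inside $\partial$ contribute at most $2\sum_{x\in\partial}f_x^2$ to $\mathcal E_0(f)$. Thus
$$\langle f,M_0f\rangle\le3\langle f,\tilde M_0f\rangle+Cne^{-T}\|f\|_2^2 .$$
By (S17), the last term can be absorbed on the left. Hence (S17), and then (S8), hold for every regular $\tilde V$.

## IV. Upper bounds for the Floquet modes

We prove Proposition A(a,b). Fix $k\ge7$. If $L\le2T^k$, regard the chain as one box with $\partial=\emptyset$. Otherwise divide it into boxes of lengths between $T^k$ and $2T^k$. In each box, let $\partial$ consist of the sites within distance $T^2$ of its ends.

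**One box.** Consider the eigenvectors $\phi$ of $D\tilde V$ on a box of $n$ sites, with $\tilde V$ regular and $D$ uniform. Fix $X\supset\partial$ meeting every block. We first show that
$$\mathbb E\,\#\{\phi:\|\phi\|_\infty>2\|\phi_X\|\}\ \text{ is negligible.} \tag{S18}$$
Such a vector has its maximum at some $x\notin X$, and $|\phi(x)|^2\ge1/n$. Apply Lemma 1 with $O=X\cup\{x\}$. An eigenvector $\chi$ of $D_OS$ satisfies $|\chi_x|\le|S_{xx}||\chi_x|+\|\chi_X\|$, so $|\chi_x|>2\|\chi_X\|$ forces $|S_{xx}|>1/2$. In Lemma 2, the site $x$ is closed last with probability at least $1/n$, independently of the phases. Hence $\mathbb P(|S_{xx}|>1/2)\le n\mathbb P(\mathcal A^c)$, and (S18) follows.

Now let $X$ consist of $\partial$ and one independent uniform site from each block. Call $\phi$ *interior* if $\|\phi_\partial\|^2\le\rho$. At most $|\partial|/\rho\le\rho n$ modes are not interior.

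An interior mode has $\|\phi_X\|^2\le4\rho$ with probability at least $1/2$ over $X$. By (S18), the expected number of interior modes with $\|\phi\|_\infty^2>16\rho$ is therefore negligible. For the other interior modes, Chernoff's bound gives $\|\phi_X\|^2\le\rho\lambda^2$ except with negligible probability.

Apart from a negligible expected number, the interior modes thus satisfy
$$\|\phi\|_\infty^2\le16\rho,\qquad1/(4n)\le\|\phi_X\|^2\le\rho\lambda^2. \tag{S19}$$
Apply Lemma 1 with $O=X$, choosing the closing order independently. By the lower bound in (S19), we may also discard the modes whose rotated phases fall outside $\mathcal A$. For the rest, write
$$\langle\phi,B\phi\rangle^2\le\rho\lambda^2\,\|\phi_X\|^2\,\frac{\langle\phi,B\phi\rangle^2}{\|\phi_X\|^4}.$$
By Lemma 1 and (S9), their expected total contribution is at most
$$\rho\lambda^2\,\mathbb E\Big[\mathbf 1_{\mathcal A}\sum_j\langle\chi_j,\Psi^*B\Psi\chi_j\rangle^2\Big]\le2\rho\lambda^2n .$$
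Each discarded or non-interior mode contributes at most 1. Hence
$$\mathbb E\sum_\phi\|\phi\|_\infty^2\le C\rho n,\qquad\mathbb E\sum_\phi\langle\phi,B\phi\rangle^2\le C\rho\lambda^2n. \tag{S20}$$
If there is only one box, every mode is interior. Then (S19) and (S20) prove all the assertions.

**Several boxes.** Let $B_I$ be the restriction of $B$ to the box $I$. The remainder $B-\bigoplus_IB_I$ has $O(T)$ nonzero rows per box. Its squared Hilbert–Schmidt norm is at most $CLT^{-6}$, so it can be dropped.

For a mode $\phi$ of the whole chain, let $\hat\phi_I=\phi_I/\|\phi_I\|$. Since $\sum_I\|\phi_I\|^2=1$,
$$\sum_x|\phi(x)|^4\le\sum_I\|\phi_I\|^2\|\hat\phi_I\|_\infty^2,\qquad\Big(\sum_I\langle\phi,B_I\phi\rangle\Big)^2\le\sum_I\|\phi_I\|^2\langle\hat\phi_I,B_I\hat\phi_I\rangle^2 .$$
Sum over the modes and apply Lemma 1 with $O=I$. This replaces the $\hat\phi_I$ by the eigenvectors of $D_IS$, where $S$ is independent of $D_I$.

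By (S3) and the Taylor series of the propagator, $S$ is regular with probability at least $1-e^{-T}$. When it is not, we bound each sum by $n$. Summing (S20) over the boxes completes the proof. ∎

## V. Lower bound on the inverse participation ratio

We prove Proposition A(c). Here $V=e^{-iTA}$ on the whole chain. All estimates are uniform under a fixed rotation of the phases.

**A conductance bound.** For $x\notin Z$ and $T^2\le R\le T^{202}$,
$$\mathbb E\sum_{y\notin Z,\ |y-x|\ge R}|W^Z_{xy}|^2\le CT^2/R. \tag{S21}$$
Take $f(y)=\max(0,1-2|y-x|/R)$. Duhamel's formula gives $\mathcal E_0(f)\le\frac12T^2\|[f,A]\|_{\rm HS}^2\le CT^2/R$.

First close the sites of $Z$ at distance at least $R$ from $x$. The form $\mathcal E(f)=\|f\|^2-\langle f,Kf\rangle$ involves only entries on the support of $f$. By (S3), its mean changes by at most $CR^2e^{-R/4}$. Then close the remaining sites of $Z$, using (S6). The final $\mathcal E(f)$ dominates the sum in (S21).

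**Large distances.** We use a fractional-moment bootstrap in the manner of Ref. [10]. Let $\alpha(R)$ be the supremum of $\mathbb E|W^Z_{xy}|^{1/4}$ over all $Z$ and all $|x-y|\ge R$. For $R_0=T^{200}$, (S2) and (S21) give
$$\alpha(R_0)\le C(T^2/R_0)^{1/8}\le R_0^{-1/10}.$$

Let $R\ge R_0$ and $y-x\ge3R$. Place an interval $J$ of $w=\lceil R^{1/100}\rceil$ sites midway between $x$ and $y$. Let $Z_-$ and $Z_+$ be the parts of $Z$ to its left and right, and put $W^\pm=W^{Z_\pm}$. Two resolvent identities give
$$W^Z_{xy}=W^-_{xy}+\sum_{a\in Z\setminus Z_-}W^-_{xa}d_aW^+_{ay}+\sum_{a\in Z\setminus Z_-}\ \sum_{b\in Z\setminus Z_+}W^-_{xa}d_aW^Z_{ab}d_bW^+_{by}.$$
The matrices $W^\pm$ are independent of each other and of the phases in $J$. By (S1), each term whose summation indices lie in $J$ has $1/4$-moment at most $C\alpha(R)^2$. Every other term contains a factor that crosses $J$. By (S1), (S3) and Hölder's inequality, these contribute at most $Cwe^{-w/4}$ in total. Thus
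$$\alpha(3R)\le Cw^2\alpha(R)^2+Cwe^{-w/4}.$$
For $1/10\le\gamma\le2$, the bound $\alpha(R)\le R^{-\gamma}$ therefore implies $\alpha(3R)\le(3R)^{-3\gamma/2}$. Iteration and monotonicity give
$$\alpha(R)\le9R^{-2}\qquad(R\ge T^{201}). \tag{S22}$$

**Norm of a scattering state.** Leave only $x$ open and put $\psi=\Psi_x$. Then $\psi_x=1$ and $|\psi_y|=|W^Z_{yx}|$ for $y\ne x$. Lemma 1 gives
$$\mathbb E\sum_p|\phi_p(x)|^4\ge\frac12\int_0^{2\pi}\frac{d\omega}{2\pi}\,\mathbb E\|\psi\|^{-2}. \tag{S23}$$

Let $Y\not\ni x$ be a set of polynomial size. Let $\sigma$ be the scattering matrix with $Y\cup\{x\}$ open, and put $g=\sum_{y\in Y}|\sigma_{xy}|^2$. If the phases on $Y$ are multiplied by $z$, the reflection amplitude at $x$ is
$$b(z)=\sigma_{xx}+z\sigma_{xY}(1-zD_Y\sigma_{YY})^{-1}D_Y\sigma_{Yx}.$$
Unitarity of $\sigma$ gives $1-|b(z)|^2=(|z|^{-2}-1)\|\psi_Y\|^2$. So $b$ is a Blaschke product with at most $|Y|$ zeros $a_j$. Letting $|z|\to1$, we find
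$$\|\psi_Y\|^2=\sum_j\frac{1-|a_j|^2}{|z-a_j|^2},\qquad\prod_j|a_j|^2=1-g. \tag{S24}$$
Averaging over $z$ on the unit circle gives $\mathbb E\|\psi_Y\|^2\le2|Y|$.

If $g\le1/2$, then $\sum_j(1-|a_j|^2)\le2g$. For $u>0$, the circle average of $\min(1,\|\psi_Y\|^2/u)$ is then at most
$$C\sum_j\sqrt{(1-|a_j|^2)/u}\le C\sqrt{|Y|g/u}.$$
For the shell $Y=\{y:R\le|y-x|<2R\}$, (S21) therefore gives
$$\mathbb E\min(1,\|\psi_Y\|^2/u)\le CT^2/R+CT/\sqrt u .$$

Use this for the $O(\log T)$ dyadic shells between $T^2\log T$ and $T^{201}$. At smaller distances use $\mathbb E\|\psi_Y\|^2\le2|Y|$. At larger distances use (S22) and $\min(1,\sum_y|\psi_y|^2)\le\sum_y|\psi_y|^{1/4}$. With $u=C_1T^2\log^2T$ and $C_1$ large, we obtain
$$\mathbb P(\|\psi\|^2\ge u)\le CC_1^{-1/2}+o(1)\le1/2.$$
By (S23), $\langle\!\langle\Pi_p\rangle\!\rangle\ge c/(T\log T)^2$. Since also $\Pi_p\ge1/L$, the first assertion of Proposition A(c) follows.

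**Excess over $1/L$.** For $L>T^3$, the second assertion follows from the first. Let $L\le T^3$ and take $Y=\{y\}$. Apply (S6) repeatedly to the function with $f_x=\frac12$, $f_y=-\frac12$ and all other values zero. This gives $\mathbb Eg\le\frac12+o(1)$.

If $g>0$, (S24) shows that $|\psi_y|^2$ is a Poisson kernel in $z$ whose first Fourier coefficient has modulus $\sqrt{1-g}$. If $g=0$, then $\psi_y=0$. In both cases the circle average of $\big||\psi_y|^2-1\big|$ is at least $1-g$. Lemma 1 now gives
$$\mathbb E\sum_p\big||\phi_p(x)|^2-|\phi_p(y)|^2\big|\ge1/3\qquad(x\ne y).$$
On the other hand,
$$\sum_{x,y}\big||\phi_p(x)|^2-|\phi_p(y)|^2\big|\le2L^{3/2}(\Pi_p-1/L)^{1/2}.$$
Hence $\langle\!\langle\Pi_p\rangle\!\rangle\ge(1+c)/L$, which proves the second assertion. ∎

## VI. Dependence of the initial state on the fields

We prove Proposition B. Let $H_J$ be the restriction of $H$ to an interval $J$, and put $P^J=\mathbf 1(H_J<0)$. We use two standard facts about the one-dimensional Anderson model [13]. There are $s\in(0,1)$ and $c,C>0$ such that, for all $J$, all real $\eta\neq0$ and all $t>0$,
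$$\mathbb E|(H_J-i\eta)^{-1}_{xy}|^s\le Ce^{-c|x-y|},\qquad\mathbb P({\rm dist}(0,{\rm spec}\,H_J)\le t)\le C|J|t. \tag{S25}$$
The first is fractional-moment localization at energy zero, supplemented by the Combes–Thomas bound when $\eta$ is not small. The second is Wegner's estimate.

**Locality.** We pass from resolvents to projectors as in Ref. [14]. Let $H'$ be obtained from $H$ by deleting some bonds, and let $P'=\mathbf 1(H'<0)$. With $\Xi(\eta)=(H-i\eta)^{-1}-(H'-i\eta)^{-1}$,
$$P-P'=-\frac1{2\pi}\int_{\mathbb R}\Xi(\eta)\,d\eta,\qquad\|\Xi(\eta)\|\le C\min(|\eta|^{-1},\eta^{-2}).$$
The $(1-s/2)$th power of the last bound is integrable. For any continuous law of the fields, it follows that
$$\mathbb E|P_{xy}-P'_{xy}|\le C\sup_\eta\mathbb E|\Xi_{xy}(\eta)|^{s/2}. \tag{S26}$$

Delete either all bonds or the boundary bonds of $J$. The resolvent identity, (S25) and the Cauchy–Schwarz inequality give
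$$\mathbb E|P_{xy}|\le Ce^{-c|x-y|},\qquad\mathbb E|P_{xy}-P^J_{xy}|\le Ce^{-c\,{\rm dist}(x,J^c)}\quad(x,y\in J).$$
For $|x-y|\le r$, define $\tilde P_{xy}=P^J_{xy}$, where $J$ is the set of sites within distance $r$ of $\{x,y\}$. Set the other entries to zero. This proves part (a).

**Response to one field.** Fix a smooth probability density $\chi$ supported in $(1,2)$, and let $\varphi$ be the Gaussian density. For $\tau\ge1$, put
$$F_\pm(t)=\frac{\chi(\pm t/\tau)}{\tau\varphi(t)}.$$
Weighting by $F_\pm(h_z)$ gives $h_z$ a definite sign and a density bounded by $C/\tau$.

Delete the bonds at $z$. The Schur complement formula gives
$$\Xi_{xy}=\frac{v_xv_y}{h_z-i\eta-\Sigma}-\frac{\delta_{xz}\delta_{yz}}{h_z-i\eta}.$$
Here $v$ and the scalar $\Sigma$ do not depend on $h_z$. We have $v_z=1$, and the other $v_x$ are, up to sign, resolvent entries of the cut chain between $x$ and a neighbor of $z$. Thus $\mathbb E|v_x|^s\le Ce^{-c|x-z|}$ by (S25).

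Under either weight, the mean of $|h_z-w|^{-s/2}$ is at most $C\tau^{-s/2}$, uniformly in $w\in\mathbb C$. Let $P^{(z)}$ be the projector for the chain with $z$ removed, extended by zero. Then (S26) gives
$$\Big|\mathbb E[F_\pm(h_z)P_{xy}]-\mathbb EP^{(z)}_{xy}-\tfrac{1\mp1}2\delta_{xz}\delta_{yz}\Big|\le C\tau^{-s/2}e^{-c(|x-z|+|y-z|)}. \tag{S27}$$

Take $x=z$ and a large fixed $\tau$. For any deterministic unit vector $\phi$, the vector with components $\mathbb E[F_-(h_z)(P\phi)_z]$ is then within distance $1/2$ of $\phi$. Therefore
$$\tfrac14\le\|F_-\|_\infty^2\,\mathbb E\|P\phi\|^2=\|F_-\|_\infty^2\langle\phi,(\mathbb EP)\phi\rangle,$$
so $\mathbb EP\ge c$.

The transformation $h\to-h$, combined with conjugation by $(-1)^x$, sends $P^J$ to $1-P^J$. Hence $\mathbb EP\le1-c$ and $\mathbb E\tilde P_{xx}=1/2$. By part (a) and the Schur test, $\|\mathbb EP-\mathbb E\tilde P\|$ is negligible. This proves the first two statements of part (b).

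**Conditioning on the phases.** Given $D$, the field $h_x$ lives on a lattice of spacing $2\pi/T$. Its law is within total variation distance $C/T$ of a standard Gaussian rounded to that lattice. For $|J|\le Cr$, we can therefore couple the fields on $J\cup\{z\}$ to independent standard Gaussians $h'$ so that $\|h-h'\|_\infty\le\pi/T$, except with probability $Cr/T$.

When the coupling succeeds, the perturbation bound for spectral projectors gives
$$\|P^J(h)-P^J(h')\|\le\min\Big(1,\frac{C}{T\,{\rm dist}(0,{\rm spec}\,H_J(h'))}\Big).$$
By (S25), the right side has mean at most $Cr\log T/T$. The functions $F_\pm$ are bounded and Lipschitz. Uniformly in $D$, we conclude that
$$\mathbb E[\tilde P_{xy}|D]=\mathbb E\tilde P_{xy}+O(r^2/T),\qquad \mathbb E[F_\pm(h_z)|D]=1+O_\tau(1/T),$$
$$\mathbb E[F_\pm(h_z)\tilde P_{xy}|D]=\mathbb E[F_\pm(h_z)P_{xy}]+O_\tau(r^2/T).$$
The first estimate and the bandwidth $r$ of $\tilde P$ complete part (b). The other two, together with (S27), prove part (c) with $F=F_--F_+$ and $\tau$ large enough. ∎
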